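# Decomposition of $q$-deformed Fock spaces of arbitrary type and level

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $q$-deformed Fock space is attached to every Kirillov–Reshetikhin module of integral level $\ell$, over any quantum affine algebra, twisted or untwisted. It is shown to be the tensor product of an irreducible highest weight module of level $\ell$ and the Fock representation of a Heisenberg algebra, and the wedging operator is factored accordingly. The structure constants of the Heisenberg algebra, previously computed one family at a time, are given by a single formula involving the inverse quantum Cartan matrix. No crystal base is assumed or used. The proof rests on an explicit formula for the highest component of the vertex operator.

## 1. $q$-wedges and Fock spaces over Kirillov–Reshetikhin modules

This section fixes the setting and explains what a Fock space is when no crystal base is available. Kashiwara, Miwa and Stern [KMS] decomposed the Fock space built on the vector representation of type $A^{(1)}_{n-1}$. Kashiwara, Miwa, Petersen and Yung [KMPY] extended the construction and the decomposition to modules with a perfect crystal and a global base, under further hypotheses which Kashiwara [K] verified for good modules. The commutators of the bosons are computed in [KMPY] case by case: at level one in types $A^{(2)}_{2n}$, $B^{(1)}_n$, $A^{(2)}_{2n-1}$, $D^{(1)}_n$, $D^{(2)}_{n+1}$, and at every level in type $A_1^{(1)}$. Level-one Fock crystals of type $E$ are described in [La]. For a general Kirillov–Reshetikhin module, even the existence of a crystal base is conjectural (see [JS]). The higher-level Fock spaces of Uglov [U] are different objects, special to type $A$.

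### 1.1 Preliminaries on $U_q(\mathfrak g)$

Let $q$ be a formal parameter. We work over an algebraic closure $\mathbb K$ of $\mathbb C(q)$, with a valuation extending the order of vanishing at $q=0$.

Let $\mathfrak g$ be an affine Lie algebra with nodes $\{0\}\cup I$, simple roots $\alpha_j$ and null root $\delta$. The node $0$ is the usual one, except that in type $A_{2n}^{(2)}$ we take the longest. A weight taken modulo $\delta$ is called *classical*. The numbers $d_j=(\alpha_j,\alpha_j)/2$ are normalized to be coprime integers, and $q_j=q^{d_j}$.

Let $U'$ be the quantum affine algebra with generators $E_j,F_j,K_j^{\pm1}$, and let $U$ be its extension by the degree operator $d$. As in [KMS],
$$\Delta E_j=E_j\otimes K_j+1\otimes E_j,\qquad \Delta F_j=F_j\otimes1+K_j^{-1}\otimes F_j .$$
Fix a level $\ell\ge1$. Let $\mathcal O$ consist of the direct sums of integrable irreducible highest weight modules $V(\lambda)$ of level $\ell$ on which $d$ is bounded above. The central element $C=K_\delta$ acts on these by a scalar $c$.

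Put $e_j=d_j$ in the twisted types other than $A_{2n}^{(2)}$, and $e_j=1$ otherwise. Put $\sigma_j=q^{d_j/e_j}$, except that $\sigma_j=q^2$ at the short node of $A_{2n}^{(2)}$. Then $c=\sigma_j^{\ell_j}$ for $j\in I$, where $\ell_j=\ell\max_l d_l/d_j$ in the untwisted types and $\ell_j=\ell$ in the twisted ones.

We use the Drinfeld realization [B, D] in the conventions of [D], with $a_{j,r}=(q_j-q_j^{-1})H_{j,r}$. Besides $K_j$ and $C$, the generators are $x^\pm_{j,s}$ and $a_{j,r}$, for $j\in I$ and $r,s\in e_j\mathbb Z$, $r\ne0$. Their weights are $\pm\alpha_j+s\delta$ and $r\delta$, and $x^+_{j,0}=E_j$, $x^-_{j,0}=F_j$. Sums always run over those indices for which the summand is defined. Set
$$x_j^\pm(t)=\sum_s x^\pm_{j,s}t^{-s},\qquad \psi^\pm_j(t)=\sum_s\psi^\pm_{j,s}t^{-s}=K_j^{\pm1}\exp\Big(\pm\sum_{r>0}a_{j,\pm r}t^{\mp r}\Big).$$
The relations we need are
$$[a_{j,r},a_{l,s}]=\delta_{r+s,0}\frac{A_{jl}(|r|)}{|r|}(C^r-C^{-r}),\qquad [a_{j,r},x^\pm_{l,s}]=\pm\frac{A_{jl}(|r|)}{|r|}C^{(r\mp|r|)/2}x^\pm_{l,r+s},\tag{1}$$
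$$[x^+_{j,r},x^-_{l,s}]=\delta_{jl}\frac{C^{-s}\psi^+_{j,r+s}-C^{-r}\psi^-_{j,r+s}}{q_j-q_j^{-1}},\tag{2}$$
$$G_{jl}(t,t')\,x^-_j(t)x^-_l(t')=G'_{jl}(t,t')\,x^-_l(t')x^-_j(t).\tag{3}$$
Here $G_{jl}$ and $G'_{jl}$ are nonzero homogeneous polynomials. With $e=\max(e_j,e_l)$,
$$A_{jl}(r)=e\,\big(q^{r(\alpha_j,\alpha_l)/e}-q^{-r(\alpha_j,\alpha_l)/e}\big)\ \text{ if } e\mid r,\qquad A_{jl}(r)=0\ \text{ otherwise}.\tag{4}$$
The one exception is the short node of $A_{2n}^{(2)}$, where $A_{jj}(r)=(\sigma_j^r-\sigma_j^{-r})(\sigma_j^r+\sigma_j^{-r}-(-1)^r)$.

We regard $A(r)$ as a square matrix indexed by the $j$ with $e_j\mid r$. If the $j$-th row and column are multiplied by $\sigma_j^r$ for each $j$, it becomes $-\mathrm{diag}(e_j)$ modulo $q$. So $A(r)$ is invertible, and its inverse vanishes at $q=0$.

Let $U^>$, $U^<$ and $U^=$ be the subalgebras generated by the $x^+_{j,s}$, by the $x^-_{j,s}$, and by the $a_{j,r},K_j^{\pm1},C^{\pm1}$. Then $U'=U^<U^=U^>$.

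For $j\in I$ there is an automorphism $\theta_j$ of $U'$ with
$$\theta_j(x^\pm_{j,s})=x^\pm_{j,s\mp e_j},\qquad \theta_j(K_j)=K_jC^{-e_j},$$
which fixes the other Drinfeld generators. Up to changing the signs of the $x^\pm_{j,s}$, it is the braid operator of the $j$-th fundamental translation in the extended affine Weyl group [D, Remark 4.2]. Let $T$ be the product of these braid operators over $j\in I$.

### 1.2 Preliminaries on the coproduct

Formulas of the following kind are standard. We include a proof because we need them at nonzero level and in all types. Let $J$ be the left ideal of $U'$ generated by the $x^+_{j,s}$.

**Lemma 1.1.** *We have $\Delta(U^>)\subset U^>\otimes U'$. For $s>0$,*
$$\Delta(x^-_{j,s})\equiv x^-_{j,s}\otimes1+\sum_{0\le p<s}C^{-s}\psi^+_{j,p}\otimes x^-_{j,s-p}\mod J\otimes U'.$$

*Proof.* Take a reduced expression $T=T_{\tau_0}T_{j_N}\cdots T_{j_1}$, with $\tau_0$ a diagram automorphism. Put $E_{\beta_k}=T_{j_1}^{-1}\cdots T_{j_{k-1}}^{-1}E_{j_k}$, and define $F_{\beta_k}$ likewise. The $\beta_k$ are the positive roots that the translation makes negative, so their classical parts are positive. The only one with classical part $\alpha_j$ is $\alpha_j$ itself, and its root vectors are $E_j,F_j$.

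Iterating Lusztig's formula for $\Delta\circ T_j$ [Lu, 5.3.4, 37.3.2] gives
$$\Delta(Tx)=(T\otimes T)\big(L\,\Delta(x)L^{-1}\big),\qquad L=L_N\cdots L_1 .\tag{5}$$
Here $L_k$ is a power series in $E_{\beta_k}\otimes F_{\beta_k}$ beginning with $1+(q_{j_k}-q_{j_k}^{-1})E_{\beta_k}\otimes F_{\beta_k}$. Each bihomogeneous component of (5) is a finite sum.

We claim that $E_{\beta_k}\in U^>$. Let $\mathcal P$ be the span of the PBW monomials in the real root vectors $E_\beta$ with positive classical part, and let $\mathcal P^-$ be the corresponding span for the $F_\beta$. By [D, Remark 2.3 and the proof of Proposition 5.1]:

- $\mathcal P$ and $\mathcal P^-$ are subalgebras, containing $x^+_{j,s}$ and $x^-_{j,-s}$ respectively for $s\ge0$;
- $T^{-1}\mathcal P\subset\mathcal P$;
- multiplication $\mathcal P^-\otimes U^=\otimes\mathcal P\to U'$ is injective.

Let $x\in\mathcal P$. Since $x\in U^<U^=U^>$, for large $n$ the element $T^{-n}x$ lies in $(U^<\cap\mathcal P^-)\,U^=\,(U^>\cap\mathcal P)$. It also lies in $\mathcal P$, so it lies in $U^>$ by injectivity. As $TU^>=U^>$, the claim follows.

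By the claim and (5), the condition $\Delta x\in U^>\otimes U'$ is preserved by $T^{\pm1}$. It holds for $E_j$, hence for every $x^+_{j,s}$.

For the second assertion, work modulo $J\otimes U'$, where the factor $L^{-1}$ in (5) can be dropped. If $x\in U^>$ has classical weight other than $0$ and $\alpha_j$, then $xx^-_{j,s}\in J$ by (2). Assume that $s=0$, or that the formula holds for $s$. Then
$$L\Delta(x^-_{j,s})L^{-1}\equiv\Delta(x^-_{j,s})+(q_j-q_j^{-1})[E_j,x^-_{j,s}]\otimes F_j\equiv x^-_{j,s}\otimes 1+\sum_{0\le p\le s}C^{-s}\psi^+_{j,p}\otimes x^-_{j,s-p}.$$
Applying $T\otimes T$ gives the formula for $s+e_j$. ∎

Let $U'$ act on linear maps $\varphi$ between two $U'$-modules by $x\cdot\varphi=\sum x_{(1)}\varphi\,S(x_{(2)})$, where $S$ is the antipode. Then $x\varphi=\sum(x_{(1)}\cdot\varphi)x_{(2)}$. These two identities and Lemma 1.1 give the following.

**Lemma 1.2.** *A map $\varphi$ commutes with all $x^+_{j,s}$ if and only if $J\cdot\varphi=0$. In that case, if also $C\cdot\varphi=\varphi$, then*
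$$F_j\varphi=F_j\cdot\varphi+(K_j^{-1}\cdot\varphi)F_j,\qquad x^-_{j,s}\varphi=x^-_{j,s}\cdot\varphi+\sum_{0\le p<s}(\psi^+_{j,p}\cdot\varphi)\,x^-_{j,s-p}\quad(s>0).$$

### 1.3 Kirillov–Reshetikhin modules

A *highest vector* is a joint eigenvector of $U^=$ killed by $J$. By the classification through Drinfeld polynomials [CP1, CP2], a highest vector $y$ in a finite-dimensional module of type 1 satisfies
$$r\,a_{j,r}\,y=e_j(\sigma_j^r-\sigma_j^{-r})\Big(\sum_{b}b^r\Big)y\qquad(r>0),\tag{6}$$
where $b$ runs over a finite multiset in $\mathbb K^\times$ depending on $j$.

For $i\in I$ and $\zeta\in\mathbb K^\times$, let $W_i(\zeta)$ be the simple finite-dimensional module whose highest vector $u$ satisfies
$$\psi_i^\pm(t)u=c^{e_i}\frac{1-(\zeta/c^2t)^{e_i}}{1-(\zeta/t)^{e_i}}\,u,\qquad\psi^\pm_j(t)u=u\quad(j\ne i).\tag{7}$$
Its Drinfeld polynomial is a string of length $\ell_i$. We call it a *Kirillov–Reshetikhin module of level $\ell$*. These are exactly the Kirillov–Reshetikhin modules conjectured in [HKOTT] to have a perfect crystal of level $\ell$. In the simply-laced and twisted types, every Kirillov–Reshetikhin module is of this form for some $\ell$.

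The next lemma uses the right-negativity argument of Frenkel and Mukhin [FM], which was applied to these modules in [N, H].

**Lemma 1.3.** *Let $X$ be a $U'$-module generated by $u\neq0$. Suppose that $Cu=u$, $Ju=0$, $K_ju=u$ and $F_ju=0$ for $j\in I\setminus\{i\}$, and*
$$K_iu=c^{e_i}u,\qquad x^-_{i,e_i}u=\zeta^{e_i}F_iu,\qquad F_i^nu=0\ \text{ for some } n.$$
*Then $X\simeq W_i(\zeta)$.*

*Proof.* Applying the $x^+_{j,s}$ to these relations gives (7). Applying the $a_{j,\pm e_j}$ then gives $x^-_{j,s}u=\delta_{ij}\zeta^sF_iu$. In particular $X=U^<u$.

We first show that $X$ is finite-dimensional. The $E_j,F_j$ with $j\in I$ act locally nilpotently. So the set of weights is stable under the finite Weyl group and bounded above, hence finite. Suppose that a nonzero polynomial $R(t)$ kills $x_j^-(t)y$ for all $j$, as is the case for $y=u$. By (3), both $R(t')$ and $R(t)G_{jl}(t,t')$ kill $x^-_j(t)x^-_l(t')y$. We may assume $R(0)\ne0$. These two polynomials are then coprime, and their resultant is a nonzero polynomial in $t$ with the same property. By induction, all weight spaces are finite-dimensional.

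To a joint generalized eigenspace of the $a_{j,r}$ attach the functions
$$f_j(r)=\frac{r\cdot(\text{eigenvalue of }a_{j,r})}{\sigma_j^r-\sigma_j^{-r}},\qquad r\in6\mathbb Z_{>0}.$$
For $u$ we have $f_i(r)=e_i\sum_{k=1}^{\ell_i}(\sigma_i^{1-2k}\zeta)^r$, and the other $f_j$ vanish.

By (1), the span of the $x^-_{j,s}$ in $\mathrm{End}\,X$ is a quotient of $\mathbb K[t^{\pm e_j}]$ on which $\mathrm{ad}\,a_{l,r}$ acts as $-A_{lj}(r)t^r/r$. It is therefore spanned by operators each of which, for some $b\in\mathbb K^\times$, subtracts $A_{lj}(r)b^r/(\sigma_l^r-\sigma_l^{-r})$ from every $f_l$. By (4), such a step contributes $-e_j(\sigma_jb)^r$ to $f_j$. All its other contributions are integer multiples of powers $b'^{\,r}$, where $b'$ has smaller valuation than $\sigma_jb$.

Each eigenspace of weight lower than that of $u$ is reached from $u$ by such steps, the first of which has $j=i$ and $b=\zeta$. The valuation of $\sigma_i\zeta$ exceeds all those occurring for $u$. Hence the terms of largest valuation in the functions $f_j$ of this eigenspace have negative coefficients. By (6), the eigenspace contains no highest vector. Thus $X$ is simple. ∎

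From now on we fix a **simple** module
$$V=W_{i_1}(\zeta_1)\otimes\cdots\otimes W_{i_p}(\zeta_p),\qquad p\ge1,$$
with highest vector $u$. The main case is $p=1$, where simplicity is automatic. Put
$$P_j(x)=\prod_{k:\,i_k=j}\big(1-(\zeta_kx)^{e_j}\big),\qquad p_{j,r}=e_j\sum_{k:\,i_k=j}\zeta_k^r\quad(r\in e_j\mathbb Z).$$
Let $\epsilon_jx^{n_j}$ be the top term of $P_j$. Set $Q_j(x)=c^{n_j}P_j(x/c^2)$ and $\check P_j(x)=\epsilon_j^{-1}x^{n_j}P_j(1/x)$. Then
$$\log P_j(x)=-\sum_{r>0}p_{j,r}\frac{x^r}{r},\qquad \log\check P_j(x)=-\sum_{r>0}p_{j,-r}\frac{x^r}{r},\qquad\psi_j^\pm(t)u=\frac{Q_j(1/t)}{P_j(1/t)}u .$$
By (2), the coefficients of $P_j(1/t)x_j^-(t)u$ are killed by $J$. As $V$ is simple,
$$P_j(1/t)\,x^-_j(t)u=0.\tag{8}$$

Finally, for $r>0$ define
$$\kappa_r=(c^{2r}-1)\sum_{j,l}p_{j,-r}\,\big(A(r)^{-1}\big)_{jl}\,p_{l,r}.\tag{9}$$
We assume that $\kappa_r\ne1$ for all $r$. This is automatic if $p=1$, and more generally if all ratios $\zeta_k/\zeta_{k'}$ are complex numbers, since $\kappa_r$ then vanishes at $q=0$.

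### 1.4 $q$-wedges and Fock spaces

Let $V_{\rm aff}=V\otimes\mathbb K[z^{\pm1}]$ be the affinization of $V$, where $z$ has weight $\delta$. Following [KMPY], the space of *wedge relations* is the submodule $\mathcal R\subset V_{\rm aff}\otimes V_{\rm aff}$ generated by the vectors
$$z^au\otimes z^bu+z^bu\otimes z^au\qquad(a,b\in\mathbb Z).$$

A *Fock space* for $V$ consists of modules $\mathcal F_m\in\mathcal O$ $(m\in\mathbb Z)$, nonzero weight vectors $|m\rangle\in\mathcal F_m$, and $U$-linear maps
$$\Omega:V_{\rm aff}\otimes\mathcal F_{m-1}\to\mathcal F_m,\qquad y\otimes f\mapsto y\wedge f,$$
with the following properties.

- **(F1)** $\mathcal R\wedge\mathcal F_m=0$.
- **(F2)** All weights of $\mathcal F_m$ are $\le\mathrm{wt}\,|m\rangle$, and $|m\rangle\in V_{\rm aff}\wedge|m-1\rangle$.
- **(F3)** $\mathcal F_m$ is spanned by the wedges $y_1\wedge\cdots\wedge y_k\wedge|m-k\rangle$.
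- **(F4)** If $a$ is maximal with $z^au\wedge|m\rangle\ne0$, then $z^{a-1}u\wedge z^au\wedge|m\rangle\ne0$.

By (F2) and (F3), $\mathcal F_m$ is spanned by semi-infinite wedges. Condition (F4) says that consecutive modes of $u$ can be occupied.

**Remark.** The Fock spaces of [KMS] and [KMPY] have these properties. Conditions (F1)–(F3) are part of their construction. Condition (F4) holds because normally ordered wedges form a basis, a global base vector placed in front of a vacuum gives zero unless the result is normally ordered, and $z^{a-1}u\wedge z^au$ is normally ordered. In [KMPY] the index $m$ runs in the opposite direction, and the coproduct differs from ours by the twist $q^{(\mathrm{wt},\mathrm{wt})}$. This twist rescales the bosons $B_{\pm r}$ by mutually inverse factors and so does not change their commutators.

We shall prove that Fock spaces exist for every $V$ as above. We shall also prove that each $\mathcal F_m$ is the tensor product of an irreducible module and a bosonic Fock space, with $[B_r,B_{-r}]=r/(1-\kappa_r)$.

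## 2. Vertex operators

For a module with a perfect crystal and a global base, Date, Jimbo and Okado [DJO] proved that vertex operators exist and are unique. Here we obtain both facts for $V$ from a formula for the component belonging to $u$. Such formulas are known at level one in classical types [Ko, JM] and at level two in type $A_1^{(1)}$ [Id]. We remove the Heisenberg part as in the $Z$-algebra method [LW]. What remains is a spectral flow, as for the simple currents of [Li].

For a $U$-linear map $\Psi:V_{\rm aff}\otimes M\to M'$ with $M,M'\in\mathcal O$, and for $y\in V$, put
$$\Psi_y(w)=\sum_{n\in\mathbb Z}\Psi(z^ny\otimes\cdot)\,w^{-n}\ :\ M\to M'((w)).$$

### 2.1 The highest component

Fix a dominant weight $\lambda$ of level $\ell$. Define operators $\partial$ and $D(w)$ on $V(\lambda)$ by letting them act on vectors of classical weight $\lambda+\sum_{j\in I}k_j\alpha_j$ as
$$\partial=\sum_jn_jk_j,\qquad D(w)=\prod_j\big(\epsilon_j(w/c)^{n_j}\big)^{k_j}.$$
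Put $\theta=\prod_j\theta_j^{n_j/e_j}$. For $m\in\mathbb Z$, let $M^{(m)}$ be the vector space $V(\lambda)$ on which $x\in U'$ acts as $\theta^{-m}(x)$ and $d$ acts as $d-m\partial$.

The automorphism $\theta$ is composed of a diagram automorphism $\tau$, braid operators $T_j^{\pm1}$, and sign changes. The last two kinds are realized by operators on integrable modules. Hence $M^{(m)}\simeq V(\tau^m\lambda)$ up to a shift of degree. Let $v_m$ be its highest weight vector. For the same reason, each $v_k$ is an extremal vector of each $M^{(m)}$. It is killed by the $a_{j,r}$ with $r>0$, since $\theta$ fixes these.

For $r>0$ put $h_{\pm r}=\sum_{j,l}p_{j,\mp r}(A(r)^{-1})_{jl}\,a_{l,\pm r}$, and define
$$\Gamma_-(w)=\exp\Big(\sum_{r>0}h_{-r}w^r\Big),\qquad\Gamma_+(w)=\exp\Big(-\sum_{r>0}c^rh_rw^{-r}\Big),$$
$$\phi(w)=\Gamma_-(w)D(w)\Gamma_+(w).$$
We view $\phi(w)$ as a map $M^{(m-1)}\to M^{(m)}((w))$. Its coefficient of $w^{-n}$ then has degree $n$.

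By (1), $[h_r,h_{-r}]=c^{-r}\kappa_r/r$. Therefore
$$\phi(w_1)\phi(w_2)=g(w_2/w_1):\!\phi(w_1)\phi(w_2)\!:\,,\qquad g(x)=\exp\Big(-\sum_{r>0}\kappa_r\frac{x^r}{r}\Big).\tag{10}$$
The colons place all factors $\Gamma_-$ to the left of all factors $\Gamma_+$. The resulting product is symmetric in $w_1,w_2$.

Consider the following conditions on a map $\psi(w):M^{(m-1)}\to M'((w))$ with $M'\in\mathcal O$:
$$[x^+_j(t),\psi(w)]=0,\qquad K_j\psi(w)=c^{n_j}\psi(w)K_j,\tag{V1}$$
$$P_j(w/t)\,x^-_j(t)\psi(w)=Q_j(w/t)\,\psi(w)x^-_j(t),\tag{V2}$$
$$[a_{j,r},\psi(w)]=\frac{c^r-c^{-r}}{r}p_{j,r}w^r\psi(w),\qquad[a_{j,-r},\psi(w)]=\frac{c^{2r}-1}{r}p_{j,-r}w^{-r}\psi(w)\quad(r>0).\tag{V3}$$

**Lemma 2.1.** *The map $\phi(w)$ satisfies (V1)–(V3). Every solution has the form $Y(w)\phi(w)$, where $Y(w)$ is a Laurent series with coefficients in $\mathrm{Hom}_{U'}(M^{(m)},M')$.*

*Proof.* Write $\psi(w)=\Gamma_-(w)Z(w)\Gamma_+(w)$. By (1), condition (V3) says that $Z$ commutes with all $a_{j,r}$. Also by (1),
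$$\Gamma_-^{-1}x^+_j(t)\Gamma_-=P_j(w/ct)\,x^+_j(t),\qquad\Gamma_+x^+_j(t)\Gamma_+^{-1}=\check P_j(ct/w)\,x^+_j(t),$$
$$\Gamma_-x^-_j(t)\Gamma_-^{-1}=P_j(w/t)\,x^-_j(t),\qquad\Gamma_+^{-1}x^-_j(t)\Gamma_+=\check P_j(c^2t/w)\,x^-_j(t).$$
Consequently (V2) is equivalent to
$$x^-_j(t)Z=\epsilon_j(w/ct)^{n_j}Zx^-_j(t),$$
and the first relation in (V1) follows from
$$Zx^+_j(t)=\epsilon_j(w/ct)^{n_j}x^+_j(t)Z.$$
The map $Z=D(w):M^{(m-1)}\to M^{(m)}$ satisfies both of these, and also the relation with $K_j$. This proves the first assertion.

For an arbitrary solution put $Y(w)=Z(w)D(w)^{-1}$. Its coefficients are maps $M^{(m)}\to M'$ commuting with all $K_j$, $a_{j,r}$ and $x^-_{j,s}$.

A weight-preserving map between integrable $U_{q_j}(\mathfrak{sl}_2)$-modules that commutes with $F_j$ also commutes with $E_j$. Indeed, on each finite-dimensional summand it is a vector of weight zero killed by $F_j$ in a finite-dimensional Hom module, and such a vector is invariant.

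So the coefficients of $Y$ commute with the $E_j$ for $j\in I$. By (1) they then commute with all $x^+_{j,s}$, and so they are $U'$-linear. They are determined by their values on $v_m$, so $Y$ is a Laurent series. Finally, $\psi=\Gamma_-YD\Gamma_+=Y\phi$. ∎

### 2.2 Existence

**Proposition 2.2.** *There is a $U$-linear map $\Phi:V_{\rm aff}\otimes M^{(m-1)}\to M^{(m)}$ with $\Phi_u(w)=\phi(w)$.*

*Proof.* Changing the weight on which $D(w)$ is normalized only multiplies $\phi(w)$ by a monomial. So we may take $m=1$. Let $\widehat M^{(1)}$ be the product of the weight spaces of $M^{(1)}$, and let $\mathcal H=\mathrm{Hom}(M^{(0)},\widehat M^{(1)})$. It suffices to find a $U'$-linear map $V\to\mathcal H$ sending $u$ to $\phi(1)$. We then define $\Phi(z^ny\otimes\cdot)$ to be the component of degree $n$ of the image of $y$.

First let $V=W_i(\zeta)$, and write $\varphi=\phi(1)$ and $e=e_i$. By (V1) and Lemma 1.2, $J\cdot\varphi=0$ and $K_j\cdot\varphi=c^{n_j}\varphi$. For $j\ne i$, (V2) and Lemma 1.2 give $F_j\cdot\varphi=0$. For $j=i$, the coefficient of $t^{-e}$ in (V2) reads
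$$x^-_{i,e}\varphi-c^e\varphi x^-_{i,e}=\zeta^e\,(F_i\varphi-c^{-e}\varphi F_i).$$
By Lemma 1.2 this means $x^-_{i,e}\cdot\varphi=\zeta^eF_i\cdot\varphi$.

As a $U_{q_i}(\mathfrak{sl}_2)$-module, $\mathcal H$ is a product of finite-dimensional modules. The components of $\varphi$ are killed by $E_i$ and all have the same weight, so a power of $F_i$ kills $\varphi$. Lemma 1.3 now gives $U'\cdot\varphi\simeq V$.

For $p>1$, write $V=V_1\otimes V_2$. Both factors are simple, so by induction they have vertex operators $\Phi^1,\Phi^2$, with highest components $\phi_1,\phi_2$. As in (10), $\phi_1(w_1)\phi_2(w_2)$ is a scalar series $g_{12}(w_2/w_1)$ times a normally ordered product. This product has Laurent polynomial matrix elements, and equals $\phi(1)$ at $w_1=w_2=1$.

The map
$$y_1\otimes y_2\mapsto g_{12}(w_2/w_1)^{-1}\,\Phi^1_{y_1}(w_1)\Phi^2_{y_2}(w_2)$$
is $U'$-linear when $V_1,V_2$ are given the spectral parameters $w_1,w_2$. Choose $x_k\in U'$ such that the $x_ku$ form a basis of $V$. With spectral parameters, the determinant of the $x_ku$ is a Laurent polynomial that does not vanish at $(1,1)$. The images of the $x_ku$ have Laurent polynomial matrix elements. By Cramer's rule, all matrix elements of our map are rational functions regular at $(1,1)$. Evaluating there finishes the proof. ∎

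### 2.3 Uniqueness

**Proposition 2.3.** *Let $M'\in\mathcal O$, and let $\Psi:V_{\rm aff}\otimes M^{(m-1)}\to M'$ be $U$-linear. Then $\Psi_y(w)=Y(w)\Phi_y(w)$ for all $y\in V$, with $Y(w)$ as in Lemma 2.1.*

*Proof.* The vectors $z^nu$ generate $V_{\rm aff}$. By Lemma 2.1 it is therefore enough to check (V1)–(V3) for $\psi(w)=\Psi_u(w)$. The map $y\mapsto\Psi(y\otimes\cdot)$ is $U'$-linear, so Lemma 1.2 applies and gives (V1).

Fix $j$ and omit it from the notation. Write $f_p$ for the coefficient of $x^p$ in a series $f(x)$. For $s>0$, Lemma 1.2 gives
$$x^-_s\psi(w)=w^s\Psi_{x^-_su}(w)+\psi(w)\sum_{0\le p<s}(Q/P)_p\,w^px^-_{s-p}.$$
Let $R_s$ be the coefficient of $t^{-s}$ in the left side of (V2) minus the right side. The last formula and (8) show that $R_s=0$ for $s>n_j$.

By (V1) and (2), $[x^+_r,R_s]$ is a nonzero multiple of $c^{-s}R^+_{r+s}-c^{-r}R^-_{r+s}$, where
$$\sum_nR^+_nt^{-n}=P(cw/t)\,\psi^+(t)\psi(w)-Q(cw/t)\,\psi(w)\psi^+(t),$$
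$$\sum_nR^-_nt^{-n}=P(w/t)\,\psi^-(t)\psi(w)-Q(w/t)\,\psi(w)\psi^-(t).$$
Fix $n=r+s$ and let $s$ vary. Since $c$ is not a root of unity, $R^+_n=R^-_n=0$. In other words,
$$\psi^+(t)\psi(w)=c^{n_j}\frac{P(w/ct)}{P(cw/t)}\psi(w)\psi^+(t),\qquad\psi^-(t)\psi(w)=c^{-n_j}\frac{\check P(c^2t/w)}{\check P(t/w)}\psi(w)\psi^-(t).$$
Taking logarithms gives (V3).

Finally, by (1) and (V3), $[a_{j,-e_j},R_s]$ is a nonzero multiple of $R_{s-e_j}$ plus a multiple of $w^{-e_j}R_s$. Hence all $R_s$ vanish, which is (V2). ∎

In particular, each $V(\lambda)$ of level $\ell$ is the source of exactly one vertex operator up to normalization, and its target is $V(\tau\lambda)$.

## 3. Heisenberg algebra and decomposition of $\mathcal F_m$

In [KMS] and [KMPY], the commutators of the bosons are read off from two-point functions computed separately for each family. In our argument they are forced by (10) and the anticommutation of the modes of $u$. We first build a Fock space from its two expected factors, and then show that there are no others.

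### 3.1 Construction of the Fock space

Let $H$ be the Heisenberg algebra with generators $B_r$ $(r\ne0)$, in which the only nonzero brackets are
$$[B_r,B_{-r}]=\gamma_r:=\frac{r}{1-\kappa_r}\qquad(r>0).$$
It acts on $\mathbb K[H_-]=\mathbb K[B_{-1},B_{-2},\dots]$, which we grade by $\deg B_r=r$. As in [KMS], put
$$\Xi(w)=\exp\Big(\sum_{r>0}\frac{B_{-r}w^r}{\gamma_r}\Big)\exp\Big(-\sum_{r>0}\frac{B_rw^{-r}}{\gamma_r}\Big),$$
so that $[B_r,\Xi(w)]=w^r\Xi(w)$ for all $r\neq0$.

For an integer $\nu$, set $\Xi_m(w)=w^{\nu+m}\Xi(w)$. The choice of $\gamma_r$ gives $g(x)\exp(-\sum_{r>0} x^r/\gamma_r)=1-x$. Therefore
$$\prod_{a<b}g(w_b/w_a)\ \Xi_m(w_1)\cdots\Xi_{m-k+1}(w_k)=(w_1\cdots w_k)^{\nu+m-k+1}\prod_{a<b}(w_a-w_b):\!\Xi(w_1)\cdots\Xi(w_k)\!:.\tag{11}$$

We shall use two consequences of the algebraic independence of power sums.

- **(a)** As $k$ varies, the coefficients of $\Xi(w_1)\cdots\Xi(w_k)1$ span $\mathbb K[H_-]$.
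- **(b)** If $f\ne0$, the component of degree zero of $:\!\Xi(w_1)\cdots\Xi(w_k)\!:f$ is nonzero for large $k$. Indeed, it is obtained from $f$ by substituting $B_{-r}\mapsto-\sum_aw_a^{-r}$.

**Proposition 3.1.** *The following data form a Fock space, once the degrees are shifted so that $\Omega$ commutes with $d$:*
$$\mathcal F_m=M^{(m)}\otimes\mathbb K[H_-],\qquad|m\rangle=v_m\otimes1,\qquad\Omega_y(w)=\Phi_y(w)\otimes\Xi_m(w).$$

*Proof.* (F1). By (10) and (11), $\Omega_u(w_1)\Omega_u(w_2)$ is antisymmetric. So the generators of $\mathcal R$ act by zero. The tensors that act by zero form a submodule of $V_{\rm aff}\otimes V_{\rm aff}$, so this submodule contains $\mathcal R$.

(F2). The bound on weights is clear. The map $\Phi$ is onto, and its source is generated by $V_{\rm aff}\otimes v_{m-1}$ under the $F_j$. Hence $\Phi(y\otimes v_{m-1})=v_m$ for some weight vector $y$. Since $\Phi(z^ry\otimes v_{m-1})=0$ for $r>0$, we get $z^{-\nu-m}y\wedge|m-1\rangle=|m\rangle$.

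(F4). The lowest term of $\Omega_u(w)(v_k\otimes1)$, taken in $\mathcal F_m$, is a nonzero multiple of $w^{\partial(v_k)+\nu+m}\,v_k\otimes1$, where $\partial(v_k)$ is the eigenvalue of $\partial$. The exponent grows by one when $m$ does.

(F3). Let $\mathcal F'_m$ be the span of the wedges. It is stable under the algebra $U^+$ generated by the $E_j$. By the preceding paragraph, it contains $v_k\otimes1$ for all $k\le m$.

In $M^{(m)}$, the extremal vector $v_k$ has classical weight $\tau^k\lambda+(m-k)\,\mathrm{wt}\,u$. So the $v_k$ correspond to an infinite subset of the affine Weyl group. All proper parabolic subgroups are finite, so a sufficiently long reduced word contains any given word as a subword. An infinite subset is therefore cofinal in the Bruhat order, and the Demazure modules $U^+v_k$ exhaust $M^{(m)}$. Thus $M^{(m)}\otimes1\subset\mathcal F'_m$ for every $m$.

It follows that $\mathcal F'_m$ is the sum over $k$ of the images of $V_{\rm aff}^{\otimes k}\otimes(M^{(m-k)}\otimes1)$. It is therefore a submodule, and has the form $M^{(m)}\otimes L$. The $v_0$-component of $\Omega_u(w_1)\cdots\Omega_u(w_k)(v_0\otimes1)$ is the left side of (11) applied to $1$. By (a), $L=\mathbb K[H_-]$. ∎

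### 3.2 Decomposition of the Fock space and of the wedging operator

**Theorem 3.2.** *Let $\mathfrak g$ be any affine Lie algebra and $\ell\ge1$. Let $V$ be a Kirillov–Reshetikhin module of level $\ell$, or more generally a tensor product as in §1.3. Let $\lambda$ be a dominant weight of level $\ell$.*

*(i) There is a Fock space for $V$ in which $|0\rangle$ has weight $\lambda$.*

*(ii) For every such Fock space there are an integer $\nu$ and $U'$-isomorphisms*
$$\mathcal F_m\simeq V(\tau^m\lambda)\otimes\mathbb K[H_-]$$
*under which $|m\rangle$ is a multiple of $v_m\otimes1$ and*
$$\Omega_y(w)=\Phi_y(w)\otimes w^{\nu+m}\,\Xi(w)\qquad(y\in V).$$

*(iii) For each $r\ne0$ there is a unique family of $U'$-linear operators $B_r$ of degree $r$ on the $\mathcal F_m$ such that $B_r(y\wedge f)=z^ry\wedge f+y\wedge B_rf$. These operators are the generators of $H$. Thus $[B_r,B_s]=0$ unless $r+s=0$, and for $r>0$*
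$$\boxed{\ \frac{r}{[B_r,B_{-r}]}=1-(c^{2r}-1)\sum_{j,l}p_{j,-r}\,\big(A(r)^{-1}\big)_{jl}\,p_{l,r}\ }$$

*Proof.* Part (i) is Proposition 3.1.

For (ii), note that by Proposition 2.3 wedging sends the isotypic component of classical highest weight $\mu$ into that of $\tau\mu$. By (F2), $|m\rangle$ has classical weight $\tau^m\lambda$. By (F3), $\mathcal F_m$ is then isotypic. So we can write
$$\mathcal F_m=M^{(m)}\otimes L_m,\qquad|m\rangle=v_m\otimes1_m,$$
where $L_m$ is graded in degrees $\le0$ and $1_m$ has degree $0$. Proposition 2.3 gives
$$\Omega_y(w)=\Phi_y(w)\otimes\xi_m(w),\qquad\xi_m(w):L_{m-1}\to L_m((w)).$$

The coefficients of $\xi_m(w)1_{m-1}$ are homogeneous, and the degree drops by one with each power of $w$. By (F2), one of them is a nonzero multiple of $1_m$. After rescaling the vacua we therefore have
$$\xi_m(w)1_{m-1}=w^{\nu_m}\big(1_m+O(w)\big)\tag{12}$$
for some integers $\nu_m$.

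By (F1), $\Omega_u(w_1)\Omega_u(w_2)$ is antisymmetric. Its matrix element from $v_0$ to $v_0$ is $g(w_2/w_1)\xi_m(w_1)\xi_{m-1}(w_2)$, by (10). Hence
$$G_k=\prod_{a<b}g(w_b/w_a)\ \xi_m(w_1)\cdots\xi_{m-k+1}(w_k)\,1_{m-k}$$
is antisymmetric in $w_1,\dots,w_k$.

By (12), the monomial $w_1^{\nu_m}w_2^{\nu_{m-1}}$ occurs in $G_2$, and no power of $w_2$ below $\nu_{m-1}$ occurs. Antisymmetry gives $\nu_m>\nu_{m-1}$.

On the other hand, the lowest term of $\Omega_u(w)|m-2\rangle$ is a nonzero multiple of $w^{\partial(v_{m-2})+\nu_{m-1}}\,v_{m-2}\otimes1_{m-1}$. A second application of $\Omega_u(w)$ to this vector begins with the power $\partial(v_{m-2})+\nu_m$. So (F4) gives $\nu_m\le\nu_{m-1}+1$. We conclude that $\nu_m=\nu+m$ for an integer $\nu$.

The exponents of $w_k$ in $G_k$ are at least $\nu+m-k+1$. By antisymmetry the same holds for every variable. Consequently
$$G_k=(w_1\cdots w_k)^{\nu+m-k+1}\prod_{a<b}(w_a-w_b)\ S_k(w_1,\dots,w_k),$$
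where $S_k$ is a symmetric power series with coefficients in $L_m$. By (12), $S_k|_{w_k=0}=S_{k-1}$ and $S_0=1_m$.

Expand this compatible family in products of power sums. We obtain a degree-preserving linear map $\pi_m:\mathbb K[H_-]\to L_m$ such that, for all $k$,
$$S_k=\pi_m\Big(\exp\sum_{r>0}\frac{B_{-r}}{\gamma_r}(w_1^r+\cdots+w_k^r)\Big).$$
Comparison with (11) yields
$$\xi_m(w_1)\cdots\xi_{m-k+1}(w_k)1_{m-k}=\pi_m\big(\Xi_m(w_1)\cdots\Xi_{m-k+1}(w_k)1\big).$$
By (a), it follows that $\xi_m(w)\pi_{m-1}=\pi_m\Xi_m(w)$. By (F3), $\pi_m$ is onto.

Suppose that $\pi_mf=0$. Then all coefficients of $\Xi(w_1)\cdots\Xi(w_k)f$ lie in the kernel of $\pi_{m+k}$. This kernel is graded and does not contain $1$, so these coefficients have no component of degree zero. By (b), $f=0$. Thus $\pi_m$ is an isomorphism, which proves (ii).

For (iii), the generators of $H$ have the required property because $[B_r,\Xi(w)]=w^r\Xi(w)$. The difference of two solutions has the form $1\otimes\beta_m$, where $\beta_m$ has degree $r$ and $\beta_m\Xi(w)=\Xi(w)\beta_{m-1}$.

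Put $f=\beta_m1$. Then $\Xi(w)f=\beta_{m+1}\Xi(w)1$ has no negative powers of $w$. So $f$ is fixed by the annihilation factor of $\Xi(w)$. As $f$ has nonzero degree, (b) gives $f=0$. The difference thus kills the vacua and commutes with wedging. By (F3) it vanishes. ∎

### 3.3 Examples

For a single Kirillov–Reshetikhin module $W_i(\zeta)$, the theorem gives
$$\frac r{\gamma_r}=1-e_i^2\,(c^{2r}-1)\big(A(r)^{-1}\big)_{ii}\quad\text{if }e_i\mid r,\qquad\gamma_r=r\quad\text{otherwise}.$$

Suppose that $\mathfrak g$ is simply laced, and put $x=q^{2r}$. Let $\chi$ and $\chi_i$ be the characteristic polynomials of the Coxeter elements of the diagrams $I$ and $I\setminus\{i\}$. Cramer's rule turns the formula into
$$\frac r{\gamma_r}=1-x\,\frac{1-x^\ell}{1-x}\,\frac{\chi_i(x)}{\chi(x)}.$$

In type $A^{(1)}_{n-1}$ this is
$$\frac r{\gamma_r}=1-\frac{x(1-x^\ell)(1-x^i)(1-x^{n-i})}{(1-x)^2(1-x^n)}.$$
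For $i=\ell=1$ we recover $\gamma_r=r(1-q^{2nr})/(1-q^{2r})$, the formula of [KMS].

In types $E_6^{(1)},E_7^{(1)},E_8^{(1)}$, take $\ell=1$ and let $i$ be the end of a longest leg of the finite diagram. Then $\chi-x\chi_i=1-x^2-x^3$ in all three cases, so
$$\gamma_r=r\,\frac{\chi(q^{2r})}{1-q^{4r}-q^{6r}}.$$
In contrast with [KMS], these constants have poles at values of $q$ that are not roots of unity.

**Remark.** Theorem 3.2 covers all the examples of [KMS] and [KMPY], and every Kirillov–Reshetikhin module that is expected to be perfect. It does not treat the remaining ones, which occur at short nodes of the untwisted types when the string length is not a multiple of the lacing number. We also do not prove that every module with a perfect crystal is a tensor product as in §1.3, and we make no claim about normally ordered bases when no crystal is known.

## References

[B] J. Beck, *Braid group action and quantum affine algebras*, Commun. Math. Phys. **165** (1994), 555–568.

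[CP1] V. Chari and A. Pressley, *Quantum affine algebras and their representations*, CMS Conf. Proc. **16** (1995), 59–78.

[CP2] V. Chari and A. Pressley, *Twisted quantum affine algebras*, Commun. Math. Phys. **196** (1998), 461–476.

[D] I. Damiani, *From the Drinfeld realization to the Drinfeld–Jimbo presentation of affine quantum algebras: the injectivity*, Publ. RIMS **51** (2015); arXiv:1407.0341.

[DJO] E. Date, M. Jimbo and M. Okado, *Crystal base and $q$-vertex operators*, Commun. Math. Phys. **155** (1993), 47–69.

[FM] E. Frenkel and E. Mukhin, *Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras*, Commun. Math. Phys. **216** (2001), 23–57.

[HKOTT] G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Z. Tsuboi, *Paths, crystals and fermionic formulae*, in MathPhys Odyssey 2001, Birkhäuser, 2002, 205–272.

[H] D. Hernandez, *Kirillov–Reshetikhin conjecture: the general case*, Int. Math. Res. Not. (2010), 149–193.

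[Id] M. Idzumi, *Level two irreducible representations of $U_q(\widehat{sl}_2)$, vertex operators, and their correlations*, arXiv:hep-th/9310089.

[JS] I.-S. Jang and T. Scrimshaw, *Special Kirillov–Reshetikhin crystals*, arXiv:2608.27949.

[JM] N. Jing and K. C. Misra, *Vertex operators for twisted quantum affine algebras*, arXiv:q-alg/9701034.

[K] M. Kashiwara, *On level-zero representations of quantized affine algebras*, Duke Math. J. **112** (2002), 117–175.

[KMPY] M. Kashiwara, T. Miwa, J.-U. H. Petersen and C. M. Yung, *Perfect crystals and $q$-deformed Fock spaces*, Selecta Math. **2** (1996), 415–499.

[KMS] M. Kashiwara, T. Miwa and E. Stern, *Decomposition of $q$-deformed Fock spaces*, Selecta Math. **1** (1995), 787–805.

[Ko] Y. Koyama, *Staggered polarization of vertex models with $U_q(\widehat{sl}(n))$-symmetry*, Commun. Math. Phys. **164** (1994), 277–291.

[La] D. Laurie, *Young wall realizations of level 1 irreducible highest weight and Fock space crystals of quantum affine algebras in type E*, arXiv:2311.03905.

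[LW] J. Lepowsky and R. L. Wilson, *The structure of standard modules, I*, Invent. Math. **77** (1984), 199–290.

[Li] H. Li, *The physics superselection principle in vertex operator algebra theory*, J. Algebra **196** (1997), 436–457.

[Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[N] H. Nakajima, *$t$-analogs of $q$-characters of Kirillov–Reshetikhin modules of quantum affine algebras*, Represent. Theory **7** (2003), 259–274.

[U] D. Uglov, *Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan–Lusztig polynomials*, in Physical Combinatorics, Birkhäuser, 2000, 249–299.
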